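\documentclass[12pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{para}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Finf}{F_{\mathrm{inf}}}
\newcommand{\gr}{\mathrm{gr}}
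\newcommand{\ch}{\mathrm{ch}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\rel}{\omega_{\mathrm{rel}}}

\begin{document}
\title{Polarized log Hodge structures\\ do not determine log motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove the Hodge conjecture and the Tate conjecture for log motives formulated by Ito, Kato, Nakayama, and Usui. The obstruction is a refinement of the limit Hodge filtration which depends only on the log special fiber. Over number fields, it is exactly the obstruction to passing from homotopy $K$-theory to vector bundles. We find the sharp degree of ramification which removes it, and obtain corrected forms of the log Hodge conjecture.
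\end{abstract}
\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnote[0]{\hspace{-18pt}2020 {\it Mathematics Subject Classification}. Primary 14C30; Secondary 14A21, 14D07, 19E15\\
{\it key words}. log motive, log Hodge structure, Hodge conjecture, Tate conjecture}

{\bf Contents}

\medskip

\S\ref{s:mt}. Main theorems

\S\ref{s:obs}. Proof of Theorem \ref{t:obs}

\S\ref{s:ex}. The counterexamples

\S\ref{s:K}. Proof of Theorem \ref{t:K}

\S\ref{s:cor}. Correction to the log Hodge conjecture

\section*{Introduction}

A basic question in log Hodge theory is how much of a degenerate variety is seen by the polarized log Hodge structures (PLH) on its cohomology. The existence of these structures was proved by Kato, Matsubara, and Nakayama \cite{KMN} over a log smooth base. Fujisawa and Nakayama then proved it over the standard log point \cite{FN1}, over a base of log rank one \cite{FN2}, and for semistable families of any log rank \cite{FN3}.

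An answer was proposed by Ito, Kato, Nakayama, and Usui \cite{IKNU}. They defined log motives, taking as correspondences the Chern classes of vector bundles on log modifications. They conjectured that, over the standard log point, every morphism of Hodge realizations is such a correspondence. They also formulated the $\ell$-adic analogue, and verified both conjectures for semistable curves.

In the present paper we show that both conjectures fail for surfaces, and in every higher dimension. Take the log special fiber of a semistable model of
$$t=(x^3-x)(y^2-y)(z^2-z),$$
and multiply the parameter $t$ by roots of unity. The resulting log varieties all have the same PLH, but they give infinitely many nonisomorphic log motives. The reason is that a log special fiber remembers more of the period map than its nilpotent orbit. It determines the filtration
$$\cF^p=F^p+tF^{p-1}+t^2F^{p-2}+\cdots$$
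of the canonical extension, and every correspondence respects $\cF$.

We also determine how the Hodge conjecture should be repaired. Over a number field, a class of weight $p$ in the homotopy $K$-theory of the special fiber comes from vector bundles if and only if its cohomology class lies in $\cF^p$. It always does so after a ramified base change of degree at least $p$, and this bound is sharp. We get two corrected statements. Over $\overline\bQ$ they follow from classical conjectures on the strata, and we prove them unconditionally when the strata are of Tate type over $\bQ$.

The counterexamples concern the conjectures as formulated in \cite{IKNU}. Related categories and conjectures appear in \cite{KNU1} and \cite{KNU2}. We make no claim against a variant which uses homotopy $K$-theory or allows an extension of the base. Our positive results are evidence for such variants.

Several of the tools are known. That Chern classes of a singular variety lie in the infinitesimal Hodge filtration goes back to Grothendieck, Deligne, and Berthelot--Illusie \cite{BI}. For its relation with the Hodge conjecture, and with Bloch's counterexample for singular varieties \cite[Appendix A]{J}, see \cite[Section 5]{Bh} and also \cite{AK}. Filtrations of the shape of $\cF$ occur in Ogus's theory of $T$-crystals \cite{O}. The comparison of $K$-theory with homotopy $K$-theory is taken from \cite{CHSW} and \cite{EM}, and Theorem \ref{t:K} (1) is an effective analogue of Gubeladze's nilpotence theorem \cite{Gu}, \cite{CHWW}. The twists which we use are morphisms of log points that do not come from charts. Such morphisms also underlie Kato's remark in \cite[Section 4]{FN3}.

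Section \ref{s:mt} contains the statements. We establish the obstruction in Section \ref{s:obs} and compute it for our examples in Section \ref{s:ex}. These two sections suffice to disprove the conjectures. The positive results are proved in Sections \ref{s:K} and \ref{s:cor}.

\bigskip

\noindent {\sc Notation and Terminology.}
Let $k$ be a subfield of $\bC$. We denote by $S$ the standard log point over $k$, by $t$ the generator of its log structure, and by $S_e\to S$ the morphism of standard log points given by $t=u^e$.

A {\it semistable log variety} is a projective, equidimensional, semistable log scheme $X$ over $S$ whose irreducible components are smooth. We write $X^{(j)}$ for the disjoint union of the intersections of $j+1$ components. A {\it degeneration} is a projective flat morphism $\fX\to C$ from a smooth variety to an open neighborhood of $0$ in the $t$-line, which is smooth outside $0$ and whose fiber $X$ over $0$ is a reduced simple normal crossing divisor. Then $X$ is a semistable log variety, called the {\it special fiber}.

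Fiber products and ramified base changes of semistable objects have projective semistable log modifications, given by the standard triangulations of a product of two simplices and of a dilated simplex (cf.\ \cite{Ha}). We pass to such modifications without comment. This changes neither the log cohomology nor its Hodge filtration.

Unless otherwise stated, cohomology is taken in the complex analytic topology. A sheaf on an ambient manifold is restricted to a closed subspace by the inverse image of abelian sheaves, and keeps its name. All PLH have rational coefficients.

\section{Main theorems}\label{s:mt}

\begin{para}\label{conj}
Let $X$ be a semistable log variety. Let $H^q(X/S)$ be its PLH of weight $q$ (\cite{FN1}, \cite{FN3}). Its underlying filtered vector space is $H^q=H^q(X,\omega^{\cdot}_{X/S})$. The k\'et PLH is the pullback of this one (\cite[Section 2]{FN3}), so we need not mention it further. A {\it log Hodge class} of codimension $p$ is a morphism $\bQ\to H^{2p}(X/S)(p)$, that is, a monodromy invariant rational class in $F^pH^{2p}$.

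For a log modification $Z$ of $X_{\bC}$, we have the specialization map $\spe\colon H^q(Z,\bC)\to H^q$. A class in $H^{2p}$ is {\it algebraic} if it is a $\bQ$-linear combination of classes $\spe(\ch_p(E))$, where $E$ is a vector bundle on some $Z$. Equivalently, it comes from some $\gr^pK(Z)_{\bQ}$. A homomorphism $H^q(X/S)\to H^q(Y/S)$ is {\it algebraic} if it is induced by an algebraic class on $X\times_SY$. By the definition in \cite[Section 3.1]{IKNU}, a morphism of log motives $h(X)\to h(Y)$ is algebraic in this sense.

The Hodge conjecture \cite[5.2.6]{IKNU} predicts, for $k=\bC$, that every morphism of PLH $H^q(X/S)\to H^q(Y/S)$ is algebraic. The Tate conjecture \cite[5.2.3]{IKNU} predicts, for finitely generated $k$, that every morphism between the corresponding $\ell$-adic sheaves on $S$ is a $\bQ_\ell$-linear combination of algebraic ones.
\end{para}

\begin{para}\label{fil}
Let $\fX\to C$ be a degeneration with special fiber $X$. Put
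$$\cH^q=H^q(X,\omega^{\cdot}_{\fX/C}).$$
This is the stalk at $0$ of the canonical extension. By \cite{S1}, its Hodge spectral sequence degenerates at $E_1$, the $E_1$-terms are free $\bC\{t\}$-modules, $\cH^q/t\cH^q=H^q$, and the Gauss--Manin operator $\theta=\nabla_{t\,d/dt}$ has a nilpotent residue $N$. Hence the subspace of $\cH^q$ on which $\theta$ is nilpotent maps isomorphically onto $H^q$. We identify the two, so that
$$\cH^q=H^q\otimes\bC\{t\},\qquad \theta=t\frac{d}{dt}+N.$$
The Hodge filtration $F^p\cH^q$ is in general not constant in this trivialization. We define
$$\cF^p=\cF^p\cH^q=\sum_{i\ge0}t^iF^{p-i}\cH^q.$$

A log Hodge class of codimension $p$ lies in $F^p\cH^{2p}+t\cH^{2p}$. It lies in $\cF^p$ if and only if it lies in $F^{p-i}\cH^{2p}+t^{i+1}\cH^{2p}$ for all $i\ge0$.
\end{para}

\begin{thm}\label{t:obs}
Let $X$ and $Y$ be special fibers of degenerations.

$(1)$ Every algebraic class of codimension $p$ on $X$ lies in $\cF^p\cH^{2p}$.

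$(2)$ The $\bC\{t\}$-linear extension of an algebraic homomorphism $H^q(X/S)\to H^q(Y/S)$ respects $\cF$. In particular, the filtration $\cF$ on $H^q\otimes\bC\{t\}$ depends only on the log scheme $X$ over $S$.
\end{thm}

\begin{para}\label{twist}
Let $\zeta\in k$ with $\zeta^m=1$. Let $\iota$ be the automorphism $t\mapsto\zeta t$ of $S$, and put $X^\zeta=\iota^*X$. Let $\pi\colon S\to S$ be given by $t\mapsto t^m$. On objects with unipotent monodromy, $\pi^*$ only multiplies the logarithm of the monodromy by $m$, so it is an equivalence of categories. Since $\pi\iota=\pi$, we obtain a canonical isomorphism of PLH
$$\phi_\zeta\colon H^q(X/S)\overset{\sim}{\to}\iota^*H^q(X/S)=H^q(X^\zeta/S).$$
It is the identity on the vector space $H^q$.

The same argument applies to the $\bQ_\ell$-representations of $\pi_1(S)=\hat\bZ(1)\rtimes\mathrm{Gal}(\overline k/k)$ on which $\hat\bZ(1)$ acts unipotently, compatibly with the Betti comparison. So $\phi_\zeta\otimes\bQ_\ell$ is an isomorphism of $\ell$-adic sheaves on $S$.
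\end{para}

Our main result concerns these isomorphisms.

\begin{thm}\label{t:main}
Let $n\ge2$. Let $X$ be the special fiber of the degeneration over $\bQ$, of relative dimension $n$, obtained in {\rm\ref{model}} from
$$t=(x_0^3-x_0)\prod_{i=1}^n(x_i^2-x_i).$$
Let $\zeta,\zeta'$ be roots of unity, and consider $\phi_\zeta$ in degree $n$.

$(1)$ If $\zeta\ne1$, then $\phi_\zeta$ is not algebraic. If $\zeta^2\ne\zeta'^2$, there is no algebraic isomorphism $H^n(X^\zeta/S)\to H^n(X^{\zeta'}/S)$ at all. Thus the Hodge conjecture for log motives is false, and infinitely many nonisomorphic log motives have the same Hodge realization.

$(2)$ For every $\ell$, the Tate conjecture for log motives is false for $X$ and $X^{-1}$ over $\bQ$.

$(3)$ The pullback of $\phi_{-1}$ to $S_e$ is algebraic if and only if $e\ge n$.
\end{thm}

We turn to the converse of Theorem \ref{t:obs}. Let $KH_0(X)^{(p)}$ be the part of Adams weight $p$ in the rational homotopy $K$-group of the underlying scheme of $X$. It has a Chern character $\ch$ with values in $H^{2p}(X,\bQ(p))\cap F^p$.

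\begin{thm}\label{t:K}
Assume $k\subset\overline\bQ$. Let $X$ be a semistable log variety and let $\xi\in KH_0(X)^{(p)}$.

$(1)$ If $e\ge p$, the pullback of $\xi$ to a semistable log modification $X_e$ of $X\times_SS_e$ comes from $K_0(X_e)_{\bQ}$.

$(2)$ Assume that $X$ is the special fiber of a degeneration. Then $\xi$ comes from $K_0(X)_{\bQ}$ if and only if $\spe(\ch(\xi))\in\cF^p$.
\end{thm}

\begin{para}\label{star}
For $k\subset\overline\bQ$, consider the following conditions on the smooth projective varieties $X^{(j)}$.

\smallskip

\noindent (a) Every Hodge class on $X^{(j)}_{\bC}$ or on $(X^{(i)}\times X^{(j)})_{\bC}$ is the class of a $\bQ$-cycle defined over $k$.

\smallskip

\noindent (b) The regulators $H^i_{\cM}(X^{(j)},\bQ(p))\to H^i_{\cD}(X^{(j)}_{\bC},\bQ(p))$ from motivic cohomology to Deligne cohomology are injective.

\smallskip

For $k=\overline\bQ$, (a) follows from the classical Hodge conjecture, and (b) is a conjecture of Bloch--Beilinson type. Both conditions hold if $k$ is $\bQ$ or an imaginary quadratic field and the Chow motive of each $X^{(j)}$ is a sum of Tate motives. Indeed, (a) is then clear. Condition (b) reduces to the injectivity of $K_{2m-1}(k)_{\bQ}\to\bC/\bQ(m)$ and the vanishing of $K_{2m}(k)_{\bQ}$ for $m\ge1$. These follow from Borel's theorem (\cite{Bo}, \cite{Be}), since $k$ has only one archimedean place.
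\end{para}

\begin{thm}\label{t:cor}
Assume $k\subset\overline\bQ$. Let $X$ be a semistable log variety satisfying {\rm(a)} and {\rm(b)}, and let $\alpha$ be a log Hodge class of codimension $p$.

$(1)$ The pullback of $\alpha$ to $S_e$ is algebraic for every $e\ge p$.

$(2)$ If $X$ is the special fiber of a degeneration, then $\alpha$ is algebraic if and only if $\alpha\in\cF^p$.
\end{thm}

\begin{rem}
(1) Part (1) of Theorems \ref{t:K} and \ref{t:cor} does not require $X$ to be smoothable. By Theorem \ref{t:main} (3), the bound $e\ge p$ is sharp for every $p\ge2$.

(2) For $r\ge1$, the morphism from the $\bN^r$-log point to $S$ given by the first generator has a section. So the examples remain nonalgebraic after this pullback. Hence the Hodge realization provided by \cite{FN3} is not full over any free log point of positive rank.
\end{rem}

\section{Proof of Theorem \ref{t:obs}}\label{s:obs}

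In this section $k=\bC$.

\begin{para}
Let $Z$ be a compact analytic subspace, possibly nonreduced, of a complex manifold $Y$, and let $I$ be its ideal. Let $\Fil^p\Omega_Y^{\cdot}$ be the subcomplex with terms $I^{p-j}\Omega^j_Y$, where $I^a=\cO_Y$ for $a\le0$. The {\it infinitesimal Hodge filtration} $\Finf^pH^q(Z,\bC)$ is the image of
$$H^q(Z,\Fil^p\Omega^{\cdot}_Y)\to H^q(Z,\Omega^{\cdot}_Y)=H^q(Z,\bC).$$
The next lemma is classical. We recall its proof, since we will use it again.
\end{para}

\begin{lem}\label{l:inf}
The filtration $\Finf$ is independent of $Y$ and is preserved by pullback under any morphism $g\colon Z\to Z'$. If $Z$ is smooth and projective, it is the Hodge filtration.
\end{lem}

\begin{proof}
Let $Z'\subset Y'$, and embed $Z$ in $Y\times Y'$ by the graph of $g$. The two projections give morphisms
$$\Fil^p\Omega^{\cdot}_Y\to\Fil^p\Omega^{\cdot}_{Y\times Y'}\leftarrow g^{-1}\Fil^p\Omega^{\cdot}_{Y'}$$
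of complexes on $Z$. We claim that the first is a quasi-isomorphism.

Locally, extend $g$ to a map $Y\to Y'$, and choose coordinates $y=(y_i)$ along the fibers of $Y\times Y'\to Y$ which vanish on its graph. The ideal of $Z$ is $J=(I,y)$. Let $m_\lambda$ be the multiplication of $y$ by $\lambda$, and let $i_E$ be the contraction with $\sum y_i\,\partial/\partial y_i$. The operator
$$h=\int_0^1m_\lambda^*\,i_E\,\frac{d\lambda}{\lambda}$$
satisfies $dh+hd=1-m_0^*$. It sends $J^a\Omega^j$ into $J^{a+1}\Omega^{j-1}$, so it preserves $\Fil^p$. This proves the claim.

The claim gives the functoriality, and the case $g=\mathrm{id}$ gives the independence of $Y$. For the last assertion take $Y=Z$.
\end{proof}

For a degeneration $\fX\to C$, write $\rel=\omega^{\cdot}_{\fX/C}$. Let $\Fil^p\rel$ be the subcomplex with terms $t^{\max(p-j,0)}\rel^j$.

\begin{lem}\label{l:strict}
The map $H^q(X,\Fil^p\rel)\to\cH^q$ is injective with image $\cF^p$. Moreover, $t\cH^q\cap\cF^p=t\cF^{p-1}$.
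\end{lem}

\begin{proof}
Compare the spectral sequences for the stupid filtrations. On $E_1$-terms, the map is the multiplication by $t^{\max(p-j,0)}$ on the free module $H^{q-j}(X,\rel^j)$, so it is injective. The target degenerates at $E_1$, hence so does the source. Thus the map is injective, and $\gr_F^j$ of its image is $t^{\max(p-j,0)}\gr^j_F\cH^q$. The image contains $\cF^p$ because $t^i\rel^{\ge p-i}\subset\Fil^p\rel$. Since $\cF^p$ has the same graded pieces, the two are equal. The last formula is seen in a basis of $\cH^q$ adapted to $F$.
\end{proof}

\begin{para}
We prove (1). Let $E$ be a vector bundle on a log modification $Z$ of $X$. Any log modification is dominated by the one given by a projective regular subdivision of the fan of $X$ (cf.\ \cite[Section 2.3]{IKNU}). Such a subdivision also defines a toroidal modification $\mu\colon\fZ\to\fX$ with $\fZ$ smooth. So we may assume that $Z$ is the subscheme of $\fZ$ defined by $t=0$. It need not be reduced.

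The scheme $Z$ is projective, and a twist of $E$ by a very ample line bundle is globally generated. Hence $\ch_p(E)$ is the pullback of a class in $F^pH^{2p}(G,\bC)$, where $G$ is the product of a Grassmannian and a projective space. By Lemma \ref{l:inf}, it comes from $H^{2p}(Z,\Fil^p\Omega^{\cdot}_{\fZ})$.

The map $\spe$ is induced by $\Omega^{\cdot}_{\fZ}\to\omega^{\cdot}_{\fZ/C}$. The ideal of $Z$ is $(t)$, so this morphism respects $\Fil^p$. Since $\omega^j_{\fZ/C}=\mu^*\rel^j$ and $R\mu_*\cO_{\fZ}=\cO_{\fX}$, we have
$$H^{2p}(Z,\Fil^p\omega^{\cdot}_{\fZ/C})=H^{2p}(X,\Fil^p\rel).$$
By Lemma \ref{l:strict}, $\spe(\ch_p(E))\in\cF^p$.
\end{para}

\begin{para}
We prove (2). Let $d=\dim X$, and let $\psi$ be induced by an algebraic class $\alpha$ on $X\times_SY$. By (1) for the fiber product of the two degenerations, $\alpha=\sum t^i\alpha_i$ with $\alpha_i\in F^{d-i}\cH^{2d}$.

The K\"unneth and Poincar\'e duality isomorphisms over $t\ne0$ extend to the canonical extensions, compatibly with $\theta$ and $F$. So $\alpha_i$ induces a map sending $F^j$ into $F^{j-i}$ for every $j$, and the map induced by $\alpha$ respects $\cF$. This map is horizontal, hence it is the $\bC\{t\}$-linear extension of $\psi$.

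For the last assertion, take two degenerations with the same special fiber. The identity is a morphism of log motives (\cite[Section 3.1]{IKNU}), so the above applies to it in both directions. \qed
\end{para}

\section{The counterexamples}\label{s:ex}

In this section we prove Theorem \ref{t:main}, except for the ``if'' part of (3).

\begin{para}
Let $\fX\to C$ be a degeneration of relative dimension $n\ge2$. Write $H=H^n$ and $\cH=\cH^n$. For $v\in F^nH$, choose a section
$$\sigma=v+tv_1+t^2v_2+\cdots\in F^n\cH\qquad(v_i\in H),$$
and put $c(v)=v_1\bmod F^1H$. Another choice changes $\sigma$ by an element of $tF^n\cH$. So we have a well-defined linear map
$$c=c_X\colon F^nH\to H/F^1H.$$

The twist $X^\zeta$ is the special fiber of the same variety $\fX$ with the parameter $\zeta^{-1}t$. This change of parameter does not affect $\theta$, $H$, or $N$. Therefore
\begin{equation}\label{e:twist}
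c_{X^\zeta}=\zeta\,c_X.
\end{equation}
\end{para}

\begin{lem}\label{l:c}
Let $X$ and $Y$ be special fibers of degenerations of relative dimension $n$. Let $\psi\colon H^n(X/S)\to H^n(Y/S)$ be a morphism whose pullback to $S_e$ is algebraic for some $e<n$. Then $\psi c_X=c_Y\psi$.
\end{lem}

\begin{proof}
Let $\sigma=v+tv_1+\cdots$ and $\sigma'=\psi(v)+tw_1+\cdots$ be sections of $F^n$ for $X$ and for $Y$, respectively. The filtered modules of the base changed degenerations are obtained by substituting $t=u^e$. Apply Theorem \ref{t:obs} (2) to them. We find that
$$\psi(\sigma)-\sigma'=u^e(\psi(v_1)-w_1)+O(u^{e+1})$$
lies in $\cF^n\subset F^1\cH+u^n\cH$. Since $e<n$ and $\cH/F^1\cH$ is free, it follows that $\psi(v_1)-w_1\in F^1H$.
\end{proof}

\begin{para}\label{model}
We construct the degeneration in Theorem \ref{t:main}. Let $g_0=x^3-x$ and $g_1=\cdots=g_n=x^2-x$. Consider the rational function $t=\prod_{i=0}^n g_i(x_i)$ on $\Pi=(\bP^1_{\bQ})^{n+1}$. Its divisor has simple normal crossings, and its zero divisor $D$ is reduced.

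Fix a component $D'$ of the zero divisor. If $D'$ meets a polar component $D''$ of multiplicity $m$, blow up $D'\cap D''$. This separates $D'$ from $D''$, and $t$ has a pole of order $m-1\ge0$ along the exceptional divisor. After finitely many steps, $D'$ meets no polar component. Do the same for each component of the zero divisor.

We obtain a smooth projective variety $\overline\fX$, a birational morphism $\mu\colon\overline\fX\to\Pi$, and a morphism $t\colon\overline\fX\to\bP^1$. The fiber $X$ over $0$ is the strict transform of $D$, a reduced simple normal crossing divisor. Removing $\infty$ and the nonzero critical values gives a degeneration $\fX\to C$. Each center has codimension two and lies in exactly one component of the zero divisor, so
\begin{equation}\label{e:crepant}
K_{\overline\fX}+X=\mu^*(K_\Pi+D).
\end{equation}

Let $V_i$ be the space of polynomials in $x_i$ of degree at most $\deg g_i-2$, and let $V=\bigotimes_iV_i$. The sections of $K_\Pi+D$ are the forms
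$$\eta_P=P\,\frac{dx_0}{g_0(x_0)}\wedge\cdots\wedge\frac{dx_n}{g_n(x_n)}\qquad(P\in V).$$
By \eqref{e:crepant}, $\eta_P/\dlog t$ defines an element $\sigma_P\in F^n\cH$. Write
$$\sigma_P=v(P)+t\,v_1(P)+\cdots.$$
\end{para}

\begin{lem}\label{l:N}
The maps $v\colon V\to F^nH$ and $N^n\colon F^nH\to H/F^1H$ are bijective.
\end{lem}

\begin{proof}
Since $\overline\fX$ is rational, $H^i(\overline\fX,K_{\overline\fX})=0$ for $i=0,1$. So restriction gives an isomorphism
$$V=H^0(\overline\fX,K_{\overline\fX}+X)\to H^0(X,\omega^n_{X/S})=F^nH.$$

Let $W$ be the weight filtration of the limit mixed Hodge structure. In Steenbrink's spectral sequence \cite{S1}, $\gr^W_{2n}H$ is a subspace of $H^0(X^{(n)},\bC)$, and the map $F^nH\to\gr^W_{2n}H$ is the iterated residue. The points $a=(a_i)$ with $g_i(a_i)=0$ for all $i$ are not affected by $\mu$. The residue of $\eta_P$ at such a point is $\pm P(a)/\prod g_i'(a_i)$, and these numbers determine $P$. So $F^nH\to\gr^W_{2n}H$ is injective.

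Now $N^n$ induces an isomorphism $\gr^W_{2n}H\to W_0H$, and $W_0H\cap F^1H=0$. Hence $N^n\colon F^nH\to H/F^1H$ is injective. The two spaces have the same dimension by Hodge symmetry on a smooth fiber.
\end{proof}

\begin{para}
By Lemma \ref{l:N}, there is a unique $\kappa\in\End(F^nH)=\End(V)$ such that $c=N^n\kappa$. To compute it, we write each $P\in V_i$ as $P=hg_i'+mg_i$, using the following identities:
\begin{align*}
g=x^2-x&:\qquad 1=(2x-1)g'-4g,\\
g=x^3-x&:\qquad 1=(\tfrac32x^2-1)g'-\tfrac92x\,g,\qquad x=\tfrac12x\,g'-\tfrac32g.
\end{align*}
Define $B_i(\ep)\in\End(V_i)[\ep]$ by $B_i(\ep)P=h'+(1+\ep)m$. Then $B_i(\ep)=-2(1+2\ep)$ for $i\ge1$, and
$$B_0(\ep)1=-\tfrac32(1+3\ep)\,x,\qquad B_0(\ep)x=-\tfrac12(2+3\ep).$$
Define $b_j,A_j\in\End(V)$ by
$$\bigotimes_{i=0}^nB_i(\ep)=\sum_jb_j\ep^j,\qquad (1+\ep)^{-n-1}\sum_jb_j\ep^j=\sum_jA_j\ep^j.$$
\end{para}

\begin{prop}\label{p:kappa}
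We have $\kappa=A_n$.
\end{prop}

\begin{proof}
Let $U\subset\bA^{n+1}$ be the open set where $t\ne0$. For a regular $(n+1)$-form $\eta$ on $U$, let $\rho(\eta)$ be the class of $\eta/\dlog t$ in the de Rham cohomology of the generic fiber of $U$ over the $t$-line. By the definition of the Gauss--Manin connection,
$$\rho(d\beta)=\theta\,\rho(\dlog t\wedge\beta)$$
for every $n$-form $\beta$ on $U$.

Fix $i$, and write $x=x_i$ and $g=g_i$. Let $\gamma$ be a product of $1$-forms, one in each of the other variables. For $\beta=(h/g)\gamma$ the formula gives
$$(1+\theta)\,\rho\Bigl(\frac{hg'\,dx}{g^2}\wedge\gamma\Bigr)=\rho\Bigl(\frac{h'\,dx}{g}\wedge\gamma\Bigr).$$
Hence, for $P=hg'+mg$,
$$(1+\theta)\,\rho\Bigl(\frac{P\,dx}{g^2}\wedge\gamma\Bigr)
=\rho\Bigl(\frac{h'\,dx}{g}\wedge\gamma\Bigr)+(1+\theta)\,\rho\Bigl(\frac{m\,dx}{g}\wedge\gamma\Bigr).$$
Now let $P\in V$, and apply this to $t^{-1}\eta_P$ once in each variable. Since $(1+\theta)t^{-1}=t^{-1}\theta$, we find that
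\begin{equation}\label{e:PF}
\theta^{n+1}\sigma_P-t\sum_j\theta^j\sigma_{b_jP}
\end{equation}
restricts to zero on the general fiber $U_t$.

The sections of $\cH$ with this property form a $\theta$-stable direct summand. Its residue is nilpotent, so it equals $H'\otimes\bC\{t\}$ for an $N$-stable subspace $H'\subset H$. The kernel of $H^n(\fX_t)\to H^n(U_t)$ is a sum of Gysin images, hence lies in $F^1$ (\cite{D}). So $H'\subset F^1H$.

The coefficient of $t$ in \eqref{e:PF} gives
$$(1+N)^{n+1}v_1(P)\equiv\sum_jN^jv(b_jP)\pmod{H'}.$$
Therefore $v_1(P)\equiv\sum_jN^jv(A_jP)$ modulo $H'$. We have $N^jF^nH\subset F^1H$ for $j<n$, and $N^{n+1}=0$. So only the term $j=n$ survives modulo $F^1H$, and $c(v(P))=N^nv(A_nP)$.
\end{proof}

\begin{para}
Let $r_m$ be the coefficient of $\ep^n$ in $(1+2\ep)^m(1+\ep)^{-n-1}$. The substitution $s=\ep+\ep^2$ gives
$$r_m=\operatorname*{Res}_{\ep=0}\frac{(1+2\ep)^m\,d\ep}{(\ep+\ep^2)^{n+1}}
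=\operatorname*{Res}_{s=0}\frac{(1+4s)^{(m-1)/2}\,ds}{s^{n+1}}=4^n\binom{(m-1)/2}{n}.$$
For $m\in\{n,n+1\}$, this is zero when $m$ is odd and nonzero when $m$ is even. So exactly one of $r_n$ and $r_{n+1}$ is nonzero.

We have $2(1+3\ep)=3(1+2\ep)-1$ and $2(2+3\ep)=3(1+2\ep)+1$. In the basis $1,x_0$ of $V$, Proposition \ref{p:kappa} thus reads
$$\kappa(1)=-\tfrac34(-2)^n(3r_{n+1}-r_n)\,x_0,\qquad
\kappa(x_0)=-\tfrac14(-2)^n(3r_{n+1}+r_n).$$
Hence {\it $\kappa^2$ is a nonzero scalar}. For example, if $n=2$, then $\kappa(1)=-6x_0$ and $\kappa(x_0)=2$.
\end{para}

\begin{para}\label{pfmain}
We prove Theorem \ref{t:main}. Let $\psi\colon H^n(X^\zeta/S)\to H^n(X^{\zeta'}/S)$ be a morphism which becomes algebraic on $S_e$ for some $e<n$. It commutes with $N$ and respects $F$. By Lemma \ref{l:c} and \eqref{e:twist},
$$\zeta\,\psi\kappa=\zeta'\,\kappa\psi\qquad\text{on }F^nH.$$
If $\psi$ is the identity of $H$, this forces $\zeta=\zeta'$. If $\psi$ is an isomorphism, then $\zeta\kappa$ and $\zeta'\kappa$ are conjugate, and taking squares gives $\zeta^2=\zeta'^2$. Since $n\ge2$, we may take $e=1$. This proves (1), and also the ``only if'' part of (3).

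By \ref{twist}, $\phi_{-1}\otimes\bQ_\ell$ is a morphism of $\ell$-adic sheaves on the standard log point over $\bQ$. The map $\phi_{-1}$ is rational and lies outside the $\bQ$-space of algebraic homomorphisms. Hence it also lies outside the $\bQ_\ell$-span of that space. This proves (2).

The ``if'' part of (3) is proved in \ref{sharp}.
\end{para}

\begin{rem}
The same computation applies with $g_0=x^2-x$. Then $\dim V=1$ and $\kappa=(-2)^{n+1}r_{n+1}$, which is nonzero for odd $n$. For odd $n\ge3$, the log motives of $X$ and $X^{-1}$ are therefore nonisomorphic, although both are defined over $\bQ$ and have isomorphic Hodge and $\ell$-adic realizations.

For $n=3$, \eqref{e:PF} is the Picard--Fuchs equation of the mirror of the intersection of four quadrics in $\bP^7$. This threefold has degree $16$ and contains $512$ lines \cite{LT}, and $\kappa=-64=-2\cdot512/16$. In this example the obstruction is the first instanton number.
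\end{rem}

\section{Proof of Theorem \ref{t:K}}\label{s:K}

In this section $k\subset\overline\bQ$, so differential forms over $\bQ$ and over $k$ coincide. On $H^q(X,\bC)$, we denote by $F$ Deligne's Hodge filtration.

\begin{lem}\label{l:K}
Let $X$ be a semistable log variety. An element $\xi\in KH_0(X)^{(p)}$ comes from $K_0(X)_{\bQ}$ if and only if $\ch(\xi)\in\Finf^pH^{2p}(X,\bC)$.
\end{lem}

\begin{proof}
We use the cartesian square of \cite[Section 1.2]{EM}, which refines that of \cite{CHSW} by weights. Together with \cite[Theorem 1.1 (2)]{EM}, it gives an exact sequence
$$K_0(X)^{(p)}\to KH_0(X)^{(p)}\oplus H^{2p}_{\mathrm{Zar}}(X,\widehat{L\Omega}{}^{\ge p})\to H^{2p}_{\mathrm{cdh}}(X,\widehat{L\Omega}{}^{\ge p}),$$
where $\widehat{L\Omega}$ is the Hodge completed derived de Rham complex.

By descent to $X^{(\cdot)}$, the last group is a $k$-form of $F^pH^{2p}(X,\bC)$. The map from $KH_0(X)^{(p)}$ to it is $\ch$. Indeed, both maps are obtained by descent from a natural transformation on the $K$-theory spaces of smooth varieties, and such a transformation to Betti cohomology is determined by its values on Grassmannians.

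Embed $X$ in a smooth variety $Y$. Since $X$ is a local complete intersection, $\widehat{L\Omega}{}^{\ge p}$ is the completion of $\Fil^p\Omega^{\cdot}_Y$ along $X$ (\cite[VIII, 2.2.2]{Il}; cf.\ \cite{Bh}). So the image of its cohomology in $H^{2p}_{\mathrm{dR}}(X)$ is the kernel of the map to $H^{2p}(X,\Omega^{\cdot}_Y/\Fil^p)$. By GAGA, this kernel is a $k$-form of $\Finf^pH^{2p}(X,\bC)$. The lemma follows.
\end{proof}

\begin{para}\label{DB}
Let $\widetilde\Omega^j$ be the image of $\Omega^j_X$ in $\Omega^j_{X^{(0)}}$. It is resolved by $\Omega^j_{X^{(\cdot)}}$ (\cite[Section 1]{Fr}), so
$$H^q(X,\widetilde\Omega^{\ge p})=F^pH^q(X,\bC),\qquad H^{q-j}(X,\widetilde\Omega^j)=\gr^j_FH^q(X,\bC).$$
For a semistable smoothing $\fX$ of $X$, local or global, write $\Omega=\Omega^{\cdot}_{\fX}$ and $\omega=\Omega^{\cdot}_{\fX}(\log X)$. Then $t\omega\subset\Omega$ and $\widetilde\Omega=\Omega/t\omega$. Both $\Omega$ and $\widetilde\Omega$ resolve $\bC$ on $X$, so $t\omega$ is acyclic on $X$.
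\end{para}

\begin{para}
We prove (1). We first construct a substitute for a smoothing. Let $X_1,\dots,X_s$ be the components of $X$. The log structure gives line bundles $L_i$ with sections $z_i$ vanishing on $X_i$, and $t$ trivializes $\bigotimes L_i$. Embed $X$ in a product of projective spaces to which $L_1,\dots,L_{s-1}$ extend, and extend $L_s$ as the inverse of their product. Let $\fY$ be the total space of the direct sum of these extensions. The product of the tautological sections is a semistable morphism $t\colon\fY\to\bA^1$, and the $z_i$ define a strict closed immersion $X\to\fY$.

Locally, this immersion extends to a strict morphism over $\bA^1$ from a standard smoothing $\fX$ of $X$. Indeed, it suffices to extend the map to the product of projective spaces, and to lift $s$ units with product $1$. The extension is an immersion transversal to the strata of $\fY$. So $\fY$ is locally the product of $\fX$ with a polydisc with coordinates $y$, and the ideal of $X$ is $I=(t,y)$.

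Let $\omega_{\fY}$ be the complex of forms with log poles along $t=0$, and put
$$P=\Fil^p\Omega^{\cdot}_{\fY}+t\omega_{\fY}.$$
The homotopy in the proof of Lemma \ref{l:inf} preserves both summands. So $P$ is locally quasi-isomorphic to $\Omega^{\ge p}+t\omega$ by restriction to $\fX$. By \ref{DB}, the restriction $P\to\widetilde\Omega^{\ge p}$ is a quasi-isomorphism. Hence $\ch(\xi)$ comes from $H^{2p}(X,P)$.

Let $\fY_e$ be a projective semistable log modification of the base change of $\fY$ by $t=u^e$. Let $X_e\subset\fY_e$ be defined by the ideal $I_e=(u,I)$. It is a semistable log modification of $X\times_SS_e$. The pullback of $t\omega^j_{\fY}$ lies in $u^e\omega^j_{\fY_e}$. This sheaf equals $u^e\cO$ for $j=0$, and is contained in $u^{e-1}\Omega^j_{\fY_e}$ for $j\ge1$. If $e\ge p$, it is therefore contained in $I_e^{p-j}\Omega^j_{\fY_e}$ for every $j$.

Thus $P$ pulls back into $\Fil^p\Omega^{\cdot}_{\fY_e}$, and the pullback of $\ch(\xi)$ lies in $\Finf^pH^{2p}(X_e,\bC)$. Lemma \ref{l:K} gives (1).
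\end{para}

Part (2) follows from Lemma \ref{l:K} and the next proposition, which holds for any $k\subset\bC$.

\begin{prop}\label{p:exact}
Let $X$ be the special fiber of a degeneration. Then
$$\Finf^pH^q(X,\bC)=\{a\in F^pH^q(X,\bC)\mid\spe(a)\in\cF^p\cH^q\}.$$
\end{prop}

\begin{proof}
The inclusion $\subset$ follows from the maps $\Fil^p\Omega\to\widetilde\Omega^{\ge p}$ and $\Fil^p\Omega\to\Fil^p\rel$, together with Lemma \ref{l:strict}.

For the converse, consider the subcomplexes
$$R\subset\Fil^p\Omega\subset Q\subset P$$
of $\Omega$ which equal $\Omega^j$ in degrees $j\ge p$, and whose terms in degree $j<p$ are
$$t^{p-j+1}\omega^j\subset t^{p-j}\Omega^j\subset t^{p-j}\omega^j\subset t\omega^j.$$
By \ref{DB}, $H^q(X,P)=F^pH^q(X,\bC)$. Let $a$ be in this space, with $\spe(a)\in\cF^p$.

First we lift $a$ to $H^q(X,Q)$. There is an exact sequence
$$0\to(t\rel/t\Fil^{p-2}\rel)[-1]\xrightarrow{\ \dlog t\wedge\ }P/Q\to t\rel/t\Fil^{p-1}\rel\to0.$$
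By Lemma \ref{l:strict}, every cohomology class of the first complex lifts to $t\rel[-1]$. Its image in the cohomology of $P/Q$ then comes from the acyclic complex $t\omega$, so it is zero. By Lemma \ref{l:strict} again, we obtain injections
$$H^q(X,P/Q)\hookrightarrow t\cH^q/t\cF^{p-1}\hookrightarrow\cH^q/\cF^p.$$
The image of $a$ in the last group is the class of $\spe(a)$, which is zero. So $a$ lifts to an element $a'\in H^q(X,Q)$.

Next we modify $a'$. The complex $Q/R$ has zero differential. After division by $t^{p-j}$ in degree $j$,
$$Q/R=\bigoplus_{j<p}(\omega^j/t\omega^j)[-j],\qquad \Fil^p\Omega/R=\bigoplus_{j<p}\widetilde\Omega^j[-j].$$
Let $a_j\in H^{q-j}(X,\omega^j/t\omega^j)$ be the components of the image of $a'$. The connecting map of
$$0\to\omega^{j-1}_{X/S}\xrightarrow{\ \dlog t\wedge\ }\omega^j/t\omega^j\to\omega^j_{X/S}\to0$$
is $\gr_FN$ up to sign. So the image of $a_j$ in $\gr_F^jH^q$ is killed by $\gr_FN$.

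By the local invariant cycle theorem (see Lemma \ref{l:inv}), $H^q(X)\to H^q\xrightarrow{N}H^q(-1)$ is an exact sequence of mixed Hodge structures. It stays exact after applying $\gr_F^j$. Hence
$$a_j=a_j'+\dlog t\wedge\gamma_j,$$
where $a_j'$ comes from $H^{q-j}(X,\widetilde\Omega^j)$ and $\gamma_j\in H^{q-j}(X,\omega^{j-1}_{X/S})$. By \ref{fil}, $\gamma_j$ lifts to an element $\tilde\gamma_j\in H^{q-1}(X,\rel^{\ge j-1})$.

Multiplication by $t^{p-j}\dlog t$ is a morphism of complexes $\rel^{\ge j-1}[-1]\to Q\cap t\omega$, and it takes values in $R$ in degrees greater than $j$. Put
$$a''=a'-\sum_{j<p}t^{p-j}\dlog t\wedge\tilde\gamma_j\in H^q(X,Q).$$
Since $t\omega$ is acyclic, $a''$ is still a lift of $a$. Its image in $H^q(X,Q/R)$ is $(a'_j)_j$, which comes from $\Fil^p\Omega/R$. So $a''$ vanishes in $H^q(X,Q/\Fil^p\Omega)$, and $a\in\Finf^p$.
\end{proof}

\section{Correction to the log Hodge conjecture}\label{s:cor}

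In this section we prove Theorem \ref{t:cor} and finish the proof of Theorem \ref{t:main}. We begin with the usual weight argument for invariant cycles (cf.\ \cite{GN}), which needs no smoothing.

\begin{lem}\label{l:inv}
Let $X$ be a semistable log variety. The morphism of mixed Hodge structures $\spe\colon H^q(X)\to H^q$ has image $\Ker N$, and it has a section over $\Ker N$.
\end{lem}

\begin{proof}
Let $A$ be Steenbrink's cohomological mixed Hodge complex for $X$, with its morphism $\nu\colon A\to A(-1)$ inducing $N$ (\cite{S2}, \cite{F}). By the description of $\gr^WA$, the complex $\Ker\nu$ computes $H^q(X)$, which has weights at most $q$, and $H^q(\Coker\nu)$ has weights at least $q+2$. By \cite{F}, the weight filtration of $H^q$ is the monodromy filtration centered at $q$. In particular, $\Ker N\subset W_q$ and $N(W_q)=W_{q-2}$.

Let $J$ be the image of $\nu$. The kernel of $H^q(J)\to H^q(-1)$ has weights at least $q+1$, so $W_qH^q(J)$ injects into $(W_{q-2}H^q)(-1)$. Hence $W_qH^q\to W_qH^q(J)$ is surjective with kernel $\Ker N$.

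Now use the long exact sequence of $0\to\Ker\nu\to A\to J\to0$. It shows that $\spe$ has image $\Ker N$, and that its kernel is pure of weight $q$. This kernel injects into the polarizable Hodge structure $\gr^W_qH^q(X)$, which is a quotient of $H^q(X)$. So it is a direct summand of $H^q(X)$.
\end{proof}

\begin{prop}\label{p:KH}
Assume {\rm(a)} and {\rm(b)} in {\rm\ref{star}}. Then every class $a\in H^{2p}(X,\bQ(p))\cap F^p$ is of the form $\ch(\xi)$ with $\xi\in KH_0(X)^{(p)}$.
\end{prop}

\begin{proof}
For a smooth projective $k$-variety $Y$, let $\cM(Y)$ be the rational motivic complex of weight $p$. It has cohomology only in degrees at most $2p$. Put
$$\cD(Y)=\tau_{\le2p}R\Gamma_{\cD}(Y_{\bC},\bQ(p)),\qquad \cB(Y)=(\tau_{\le2p-1}R\Gamma(Y,\bC))[-1].$$
We regard these as complexes of presheaves. The regulator \cite{Be} is a morphism $\cM\to\cD$. Both complexes map to $\Hdg[-2p]$, where $\Hdg(Y)$ is the space of Hodge classes of codimension $p$. Let $\cM_0$ and $\cD_0$ be the fibers of these two maps. For $i\le2p$,
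$$H^i(\cD_0(Y))=H^{i-1}(Y,\bC)/(F^p+H^{i-1}(Y,\bQ(p))),$$
and the higher groups vanish. We have morphisms
$$\cM_0\to\cD_0\leftarrow\cB.$$
On the cohomology of each $X^{(j)}$, the first is injective by (a) and (b), and the second is surjective.

Evaluate the three complexes on $X^{(\cdot)}$, and consider the spectral sequences of the total complexes. Let $d$ be the differential of the complex $H^*(X^{(\cdot)},\bQ)$ of polarizable Hodge structures. By semisimplicity, there are morphisms of Hodge structures $s$ in the opposite direction with $dsd=d$. By (a), they are induced by correspondences over $k$. So $s$ acts on the three $E_1$-pages, compatibly with the two morphisms. The relation $dsd=d$ holds for $\cB$, hence for $\cD_0$, hence for $\cM_0$.

On each page, $x$ is a boundary if and only if $x=dsx$, and $1-sd$ projects onto the cycles. Therefore the first morphism is still injective on $E_2$, and the second is still surjective on $E_2$. The spectral sequence for $\cB$ consists of rows of the weight spectral sequence of $X$, so it degenerates at $E_2$ (\cite{D}). Hence the one for $\cD_0$ degenerates at $E_2$, and then so does the one for $\cM_0$. We conclude that
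\begin{equation}\label{e:inj}
H^*(\Tot\cM_0(X^{(\cdot)}))\to H^*(\Tot\cD_0(X^{(\cdot)}))
\end{equation}
is injective.

The restriction of $a$ to $X^{(0)}$ is an element $\bar a\in H^0(\Hdg(X^{(\cdot)}))$. Since $a$ is rational and lies in $F^p$, it lifts to $H^{2p}(\Tot\cD(X^{(\cdot)}))$. So the boundary of $\bar a$ in $H^{2p+1}(\Tot\cD_0(X^{(\cdot)}))$ is zero. By \eqref{e:inj}, $\bar a$ lifts to an element
$$\xi\in H^{2p}(\Tot\cM(X^{(\cdot)}))=KH_0(X)^{(p)},$$
where the equality is descent for closed coverings. The Hodge class $\ch(\xi)-a$ vanishes on $X^{(0)}$. It thus lies in $W_{2p-1}H^{2p}(X)$, so it is zero.
\end{proof}

\begin{para}
We prove Theorem \ref{t:cor}. By Lemma \ref{l:inv}, $\alpha=\spe(a)$ for a Hodge class $a\in H^{2p}(X,\bQ(p))$. By Proposition \ref{p:KH}, $a=\ch(\xi)$. Now (1) follows from Theorem \ref{t:K} (1), and (2) follows from Theorem \ref{t:K} (2) and Theorem \ref{t:obs}. \qed
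\end{para}

\begin{para}\label{sharp}
Finally we prove the ``if'' part of Theorem \ref{t:main} (3). Let $X$ be as in \ref{model}, and let $Z$ be a semistable log modification of $X\times_SX^{-1}$ over $\bQ$. The morphism $\phi_{-1}$ in degree $n$ defines a log Hodge class of codimension $n$ on $Z$. By Theorem \ref{t:cor} (1) and \ref{star}, it suffices to show that each closed stratum $Y$ of $Z$ has a Chow motive which is a sum of Tate motives.

The zeros and poles of $t$ stratify $\Pi$ by open subsets of affine spaces over $\bQ$. The morphisms $\overline\fX\to\Pi$ and $Z\to X\times_SX^{-1}$ are given by subdivisions of fans. So the inverse image of a stratum is a disjoint union of torsors under split tori. Such a torsor over an open subset of an affine space is trivial. Hence $Y$ is stratified by open subsets of affine spaces over $\bQ$.

By the localization sequence, $\mathrm{CH}(Y)\otimes\mathrm{CH}(Y)\to\mathrm{CH}(Y\times Y)$ is then surjective. In particular, the diagonal is a sum of product cycles. So the rational Chow motive of $Y$ is a direct summand of a sum of Tate motives, hence is itself such a sum. This completes the proof of Theorem \ref{t:main}. \qed
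\end{para}

\end{document}
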